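\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\re}{\mathrm{e}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\de}{\partial}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The Saito determinant via Dubrovin duality]
{The Saito Determinant on Extended Affine Weyl Strata via Dubrovin Duality}
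\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brini--van Gemst that the determinant of the Saito metric, on a discriminant stratum of an extended affine Weyl group, is a product of $q$-analogues of restricted roots. The proof treats all Dynkin types and codimensions at once, and needs neither superpotentials nor machine calculations. It also gives each exponent as a sum of Cartan integers, and applies to strata which do not pass through the origin.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\RR\subset\fh^*$ be the root system of a complex simple Lie algebra of rank $l$, with positive roots $\RR_+$, fundamental weights $\omega_i$ and Coxeter number $h$. The Killing form $(\,,)$ is positive definite on the real span of the coroots $\beta^\vee\in\fh$. We put $V=\fh\oplus\bbC$, call $x_{l+1}$ the coordinate on the second summand, and regard roots and weights as linear forms on $V$. For $\beta\in\RR$, the function
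\[
\se_\beta(x):=2\sinh\big(\tfrac12\beta(x)\big)
\]
has simple zeros along the hyperplanes $\{\beta(x)=2\pi\mathrm{i}\,m\}$, $m\in\bbZ$, which are the \emph{mirrors} of the affine Weyl group. A \emph{Fourier polynomial} is a finite linear combination of exponentials $\re^{\mu(x)+\nu x_{l+1}}$ with $\mu\in\bbQ\RR$ and $\nu\in\bbQ$, and a \emph{unit} is a non-zero multiple of a single such exponential. The symbols $\equiv$ and $\propto$ stand for equality up to a unit and up to a non-zero constant, respectively.

Mark a node $\bar k$ of the Dynkin diagram as in \cite[Table~1]{DZ}; in type $A_l$ every node is allowed. Let $Y_i$ be the sum of $\re^{\omega}$ over the Weyl orbit of $\omega_i$, and define
\[
y\colon V\longrightarrow\cM:=\bbC^{l+1},\qquad
y_i=\re^{(\omega_i,\omega_{\bar k})x_{l+1}}\,Y_i\quad(i\le l),\qquad y_{l+1}=x_{l+1}.
\]
This map is onto, and invariant under the reflection in each mirror. Its target is the cover of the extended affine Weyl orbit space on which $x_{l+1}$ is single-valued. Dubrovin--Zhang \cite[\S2]{DZ} make $\cM$ into a Frobenius manifold, with product $\circ$, Euler field $E$ and \emph{Saito metric} $\eta$. We shall use the following properties of their construction.
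\begin{enumerate}
\item[(DZ1)] The Frobenius structure is holomorphic on all of $\cM$, and generically semisimple.\footnote{That is, $E\circ$ has simple spectrum at a generic point. This is standard \cite{BvG22}, and can be seen as follows. In \cite{DZ} the intersection form is affine in $y_{\bar k}$, and $\eta^{-1}$ is its $y_{\bar k}$-derivative. So $\det(E\circ{}+\lambda)$ arises from the polynomial $\delta=\det(E\circ)$ by the shift $y_{\bar k}\mapsto y_{\bar k}+\lambda$, and a generically multiple eigenvalue would give a factor $f^2$ of $\delta$, with $f$ monic of positive degree in $y_{\bar k}$. By (DZ2) and (DZ3), the pull-back of $\delta$ to $V$ vanishes only on the mirrors, and there to order two. But that of $f$ would vanish on some mirror, to even order by invariance, a contradiction.} The Gram matrix of $\eta$ in the chart $(y_i)$ is polynomial in $y_1,\dots,y_l,\re^{y_{l+1}}$, with non-zero constant determinant.
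\item[(DZ2)] The intersection form $(E\circ)\,\eta^{-1}$ is the push-forward under $y$ of $\gamma^{-1}$. Here $\gamma$ is a constant form on $V$, the orthogonal sum of a non-zero multiple of $(\,,)$ on $\fh$ and a non-zero form on $\bbC$.
\item[(DZ3)] The Jacobian of $y$ is the Weyl denominator: $\det \mathrm{d}y\equiv\prod_{\beta\in\RR_+}\se_\beta$ \cite[Eq.~(2.2)]{DZ}.
\end{enumerate}

\subsection{The Saito determinant on a stratum}

By a \emph{stratum} we mean a non-empty intersection $D\subset V$ of mirrors, and we call it \emph{linear} if $0\in D$. Let $\eta_D$ be the pull-back of $\eta$ along $y|_D$, and $\det\eta_D$ its Gram determinant in affine-linear coordinates on $D$. Set
\[
\RR_D:=\{\alpha\in\RR:\re^{\alpha}=1\text{ on }D\},\qquad
[\beta]:=\{\alpha\in\RR:\re^{\alpha}=\re^{\beta}\text{ on }D\}.
\]
For linear $D$ these are the roots restricting to $0$ and to $\beta|_D$, respectively. The roots in $[\beta]\cup[-\beta]$ all give the same function $\se_{\beta|_D}:=\se_\beta|_D$, up to sign. Pick one positive root from each set $[\beta]\cup[-\beta]$ with $\beta$ non-constant on $D$, and let $\Sigma_D\subset\RR_+\setminus\RR_D$ consist of the chosen roots.

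\begin{mainthm}\label{thm:main}
In every Dynkin type, and on every stratum $D$,
\begin{equation}\label{eq:main}
\det\eta_D\;\equiv\;\prod_{\beta\in\Sigma_D}\se_{\beta|_D}^{\,n_{\beta,D}},
\qquad\text{where}\qquad
n_{\beta,D}:=\sum_{\alpha\in[\beta]}\beta(\alpha^\vee)\;\in\;\bbZ_{>0}.
\end{equation}
\end{mainthm}

Taking $D$ linear, and giving the other roots of $\RR_+\setminus\RR_D$ the exponent zero, we obtain the main theorem of Brini--van Gemst \cite[Thm.~A]{BvG26}.

\begin{rmk}
The proof in \cite{BvG26} is modelled on that of Antoniou--Feigin--Strachan \cite{AFS} for finite Coxeter groups, and both go through the classification. They use Landau--Ginzburg residues for the classical series, expansions of Jacobian minors for exceptional strata of low codimension, and computer algebra for the strata left over. We use no result of either paper. The uniform formula for $n_{\beta,D}$, and the statement for arbitrary non-linear strata, are not in \cite{BvG26}. The formula also accounts for the partitions of $h$ observed there; see Corollary~\ref{cor:coxeter}.
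\end{rmk}

Our strategy is to compute $\mathrm{d}\log\det\eta_D$. The determinant is, up to a constant, the product of those canonical coordinates $u_i$ which do not vanish on $D$. The logarithmic derivatives $\de_v\log u_i$ are the eigenvalues of multiplication by $v$ in Dubrovin's dual product, so $\de_v\log\det\eta_D$ is a trace. In Section~\ref{sec:dual} we find the poles of the dual product, by a calculation at a single mirror. In Section~\ref{sec:strata} we check that $\det\eta_D$ is not identically zero, take the trace and integrate, which proves Theorem~\ref{thm:main}. Section~\ref{sec:exponents} contains consequences and examples.

Several ingredients come from earlier work. For Coxeter groups, the link between $\det\eta_D$ and multiplication by $E$ is pointed out in \cite[\S3]{AFS}. The dual product is due to Dubrovin \cite{Dub04}, who determined it for Coxeter groups. Lemma~\ref{lem:poles} is a weak trigonometric analogue of his formula; exact formulas, which we do not need, are known in type $A$ \cite{RS} and in types $ADE$ \cite{BMS}. That the dual product stays regular in directions tangent to a stratum was observed, in the rational setting, by Feigin--Veselov \cite[Lem.~1]{FV}.

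\section{The dual product}\label{sec:dual}

\subsection{Preliminaries}

At $x\in V$, write $T=\mathrm{d}y\colon V\to T_{y(x)}\cM$, and define its adjoint $T^*$ by $\gamma(T^*a,v)=\eta(a,Tv)$. Then (DZ2) says that $E\circ{}=TT^*$. Composing in the other order gives a $\gamma$-self-adjoint endomorphism $U:=T^*T$ of $V$, holomorphic in $x\in V$. By its definition, (DZ1) and (DZ3),
\begin{equation}\label{eq:U}
(y^*\eta)(v,w)=\gamma(Uv,w),\qquad \det U\equiv\prod_{\beta\in\RR_+}\se_\beta^2 .
\end{equation}
Since $y$ is invariant under the reflection in each mirror,
\begin{equation}\label{eq:kernel}
T\beta^\vee=0\qquad\text{wherever }\se_\beta=0 .
\end{equation}

Off the mirrors $T$ and $E\circ$ are invertible, and $U=T^{-1}(E\circ)T$. There we define the operator $C_v$ of \emph{dual multiplication} by a constant vector $v\in V$ as
\[
C_vw:=T^{-1}\big(E^{-1}\circ Tv\circ Tw\big).
\]
Because $(T^*)^{-1}w=E^{-1}\circ Tw$, we have
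\begin{equation}\label{eq:cubic}
\gamma(C_vw,w')=\eta\big(Tv\circ(T^*)^{-1}w,\,(T^*)^{-1}w'\big)
=\eta\big(Tv\circ Tw\circ Tw',\,E^{-2}\big),
\end{equation}
and the last expression is symmetric in $v,w,w'$.

Let $V'\subset V$ be the locus where $U$ is invertible and has simple spectrum. By (DZ1), it is the complement of a proper analytic subset. Near a point of $y(V')$ the eigenvalues $u_1,\dots,u_{l+1}$ of $E\circ$ are \emph{canonical coordinates} \cite[\S2.2]{Dub04}: they form a chart in which $\de_{u_i}\circ\de_{u_j}=\delta_{ij}\de_{u_i}$ and $E=\sum_iu_i\de_{u_i}$. In the frame $T^{-1}\de_{u_i}$ we therefore have
\begin{equation}\label{eq:diag}
U=\diag(u_i),\qquad C_v=\diag\Big(\frac{\de_vu_i}{u_i}\Big).
\end{equation}
It follows that, for $\lambda\in\bbC$,
\begin{equation}\label{eq:resolvent}
\de_v\log\det(U+\lambda)=\tr\big(C_v\,U(U+\lambda)^{-1}\big),
\end{equation}
as both sides equal $\sum_i\de_vu_i/(u_i+\lambda)$ on $V'$. By continuity, \eqref{eq:resolvent} holds at every point where $U+\lambda$ is invertible and to which $C_v$ extends holomorphically.

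\subsection{Poles along the mirrors}

For $\beta\in\RR$ let $L_\beta w:=\beta(w)\beta^\vee$. This operator is twice the orthogonal projection of $V$ onto $\bbC\beta^\vee$.

\begin{lem}\label{lem:poles}
For each $v\in V$ there is a holomorphic map $H_v\colon V\to\operatorname{End}(V)$ such that
\begin{equation}\label{eq:poles}
C_v=\sum_{\beta\in\RR_+}(\de_v\log\se_\beta)\,L_\beta+H_v .
\end{equation}
\end{lem}

\begin{proof}
Define $H_v$ off the mirrors by \eqref{eq:poles}. Holomorphic functions extend across analytic sets of codimension two, so it is enough to extend $H_v$ near a point lying on exactly one mirror. Let $\beta\in\RR_+$ be the root of that mirror. Choose a $\gamma$-orthonormal basis $f_1,\dots,f_{l+1}$ of $V$ with $f_1\in\bbC\beta^\vee$, and let $z$ be the affine function which vanishes on the mirror and has $\mathrm{d}z=\gamma(f_1,\cdot)$. Put $z_1=z$ and $z_i=1$ for $i>1$.

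By \eqref{eq:kernel} we can write $T=\widehat T\diag(z_i)$ with $\widehat T$ holomorphic, and by (DZ3) $\widehat T$ is invertible near our point. Thus $Tf_i=z_i\widehat Tf_i$ and $(T^*)^{-1}f_j=z_j^{-1}(\widehat T^*)^{-1}f_j$. Since $\circ$ and $\eta$ are holomorphic on $\cM$, \eqref{eq:cubic} gives
\[
c_{ijk}:=\gamma(C_{f_i}f_j,f_k)=\frac{z_i}{z_jz_k}\cdot(\text{holomorphic}).
\]
As $c_{ijk}$ is symmetric we may assume $i\le j\le k$, and then $z_i/(z_jz_k)$ is holomorphic unless $i=j=k=1$. So only $c_{111}$ can have a pole. By \eqref{eq:resolvent} with $\lambda=0$ and \eqref{eq:U},
\[
\sum_jc_{1jj}=\tr C_{f_1}=\de_{f_1}\log\det U=\frac2z+(\text{holomorphic}).
\]
Hence $c_{111}-2/z$ is holomorphic, which says that $C_v-(\de_v\log z)L_\beta$ is holomorphic. The functions $\se_\beta/z$ and $\se_\alpha$, $\alpha\ne\pm\beta$, are holomorphic and non-zero at our point, so $H_v$ is holomorphic there too.
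\end{proof}

\section{Restriction to a stratum}\label{sec:strata}

Fix a stratum $D$. Its space of tangent vectors $\vec D$ is the common kernel of the roots in $\RR_D$. If $N$ is the span of their coroots, then $V=\vec D\oplus N$ is an orthogonal decomposition; let $P$ be the projection onto $\vec D$. At points of $D$ the operator $U$ kills $N$, by \eqref{eq:kernel}, and so preserves $\vec D$, being self-adjoint. Together with \eqref{eq:U}, this gives
\begin{equation}\label{eq:block}
U|_D=U_D\oplus0,\qquad\det\eta_D\propto\det U_D,
\end{equation}
where $U_D$ acts on $\vec D$. We write $D^\circ$ for the dense open subset of $D$ on which $\se_\beta\neq0$ for all $\beta\notin\RR_D$.

\subsection{Non-degeneracy}

\begin{lem}\label{lem:nondeg}
The operator $U_D(x)$ is invertible for every $x\in D^\circ$.
\end{lem}

\begin{proof}
Choose $v$ with $x+v\in V'$. Then $x+sv\in V'$ for all small $s\neq0$. The eigenvalues of the holomorphic matrix $U(x+sv)$ are given by convergent Puiseux series
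\[
u_i(s)=a_is^{\nu_i}+(\text{higher order terms}),\qquad a_i\ne0,\quad\nu_i\in\bbQ_{\ge0}.
\]
By \eqref{eq:diag}, the eigenvalues of $s\,C_v(x+sv)$ are $s\,u_i'(s)/u_i(s)$, and these tend to $\nu_i$ as $s\to0$. On the other hand, $\se_\beta(x+sv)$ has a simple zero at $s=0$ if $\beta\in\RR_D$, and is non-zero there otherwise. So Lemma~\ref{lem:poles} gives
\[
\lim_{s\to0}s\,C_v(x+sv)=L:=\sum_{\beta\in\RR_+\cap\RR_D}L_\beta ,
\]
and the $\nu_i$ are the eigenvalues of $L$, with multiplicity.

Now $L$ vanishes on $\vec D$. It is invertible on $N$, because $(Lw,w)=\sum_{\beta\in\RR_+\cap\RR_D}2\beta(w)^2/(\beta,\beta)$ is positive for real $w\in N\setminus\{0\}$. Hence exactly $\dim D$ of the $\nu_i$ are zero. This means that $U(x)=U_D(x)\oplus0$ has $\dim D$ non-zero eigenvalues, counted with multiplicity, so $U_D(x)$ is invertible.
\end{proof}

\subsection{The determinant}

\begin{prop}\label{prop:dlog}
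For $v\in\vec D$, the following identity holds on $D^\circ$:
\begin{equation}\label{eq:dlog}
\de_v\log\det\eta_D=\sum_{\alpha\in\RR_+\setminus\RR_D}\alpha(P\alpha^\vee)\,\de_v\log\se_\alpha+\tr(H_vP).
\end{equation}
\end{prop}

\begin{proof}
Let $x\in D^\circ$. The terms of \eqref{eq:poles} with $\beta\in\RR_D$ vanish identically, since $\beta(v)=0$. So $C_v$ is holomorphic in a neighbourhood of $x$ in $V$, and \eqref{eq:resolvent} holds at $x$ for small $\lambda\neq0$. On $D$ we have $\det(U+\lambda)=\lambda^{\dim N}\det(U_D+\lambda)$, and $v$ is tangent to $D$. Thus, at $x$,
\[
\de_v\log\det(U_D+\lambda)=\tr\Big(C_v\,\big(U_D(U_D+\lambda)^{-1}\oplus0\big)\Big).
\]
By Lemma~\ref{lem:nondeg} we may let $\lambda\to0$, which gives $\de_v\log\det U_D=\tr(C_vP)$. Now use \eqref{eq:block}, \eqref{eq:poles} and $\tr(L_\alpha P)=\alpha(P\alpha^\vee)$.
\end{proof}

The coefficients in \eqref{eq:dlog} need not be integers, but they become so when we collect the roots of a class.

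\begin{lem}\label{lem:integer}
For $\beta\in\Sigma_D$ we have $\sum_{\alpha\in[\beta]}\alpha(P\alpha^\vee)=n_{\beta,D}$, and this is a positive integer.
\end{lem}

\begin{proof}
The reflection in a root of $\RR_D$ changes any root by an integer multiple of that root, so it permutes $[\beta]$. The vector $\rho=\sum_{\alpha\in[\beta]}\alpha^\vee$ is therefore fixed by all these reflections, that is, $\rho\in\vec D$. Every $\alpha\in[\beta]$ agrees with $\beta$ on $\vec D$, whence
\[
\sum_{\alpha\in[\beta]}\alpha(P\alpha^\vee)=\beta(P\rho)=\beta(\rho)=n_{\beta,D}.
\]
The right-hand side is a sum of Cartan integers. Each term on the left is $2(P\alpha^\vee,P\alpha^\vee)/(\alpha^\vee,\alpha^\vee)$, which is positive because $\alpha$ does not vanish on $\vec D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The summand in \eqref{eq:dlog} is even in $\alpha$, and is zero if $\alpha$ is constant on $D$. Moreover, the restriction to $D$ of
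\[
\de_v\log\se_\alpha=\frac{\alpha(v)}2\,\frac{\re^\alpha+1}{\re^\alpha-1}
\]
depends only on $[\alpha]$. For $\beta\in\Sigma_D$ the classes $[\beta]$ and $[-\beta]$ are disjoint, so by Lemma~\ref{lem:integer} the sum in \eqref{eq:dlog} equals $\sum_{\beta\in\Sigma_D}n_{\beta,D}\,\de_v\log\se_\beta$. Setting
\[
Q:=\det\eta_D\cdot\prod_{\beta\in\Sigma_D}\se_{\beta|_D}^{-n_{\beta,D}},
\]
we get $\de_v\log Q=\tr(H_vP)$ for all $v\in\vec D$. Thus $\mathrm{d}\log Q$ extends holomorphically to $D$, and the meromorphic function $Q$ has neither zeros nor poles.

By (DZ1), $Q$ is a ratio of Fourier polynomials restricted to $D$. Since $\vec D$ is a rational subspace, we can choose coordinates $\xi_1,\dots,\xi_m$ on $D$ among the forms $\mu+\nu x_{l+1}$, $\mu\in\bbQ\RR$, $\nu\in\bbQ$. After dividing them by a common denominator, $Q$ is a rational function of $\re^{\xi_1},\dots,\re^{\xi_m}$. A rational function without zeros or poles on $(\bbC^\times)^m$ is a non-zero multiple of a Laurent monomial, so $Q$ is a unit.
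\end{proof}

\section{The exponents}\label{sec:exponents}

\subsection{Coxeter numbers}

For an irreducible root system, $\sum_{\beta\in\RR_+}L_\beta$ commutes with the Weyl group and has trace $|\RR|=lh$. By Schur's lemma,
\begin{equation}\label{eq:laplacian}
\sum_{\beta\in\RR_+}L_\beta=h\cdot(\text{orthogonal projection onto the span of the coroots}).
\end{equation}
This identity is classical; the left-hand side is the $W$-Laplacian of Chapuy--Douvropoulos \cite[Def.~3.1, Prop.~3.3]{CD}.

\begin{cor}\label{cor:coxeter}
Let $D$ be a stratum.
\begin{enumerate}
\item[(i)] We have $\sum_{\beta\in\Sigma_D}n_{\beta,D}=h\,(\dim D-1)$. In particular, the exponents form a partition of $h$ when $D$ has codimension $l-1$.
\item[(ii)] Let $D'\subset D$ be a stratum of dimension $\dim D-1$. Exactly one irreducible component of $\RR_{D'}$ is not contained in $\RR_D$, and its Coxeter number is the order of vanishing of $\det\eta_D$ along $D'$.
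\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:integer} and \eqref{eq:laplacian}, the sum in (i) is $\sum_{\alpha\in\RR_+}\tr(L_\alpha P)=h\dim(\vec D\cap\fh)$.

For (ii), let $N_i$ be the spans of the coroots of the components of $\RR_{D'}$, let $P_i$ be the orthogonal projections onto them, and let $h_i$ be the Coxeter numbers. By Theorem~\ref{thm:main}, Lemma~\ref{lem:integer} and \eqref{eq:laplacian}, the order of vanishing is
\begin{equation}\label{eq:order}
\sum_{\alpha\in\RR_+\cap\RR_{D'}}\tr(L_\alpha P)=\sum_ih_i\tr(P_iP).
\end{equation}
A root of $\RR_{D'}$ belongs to $\RR_D$ exactly when its coroot lies in $N$. The space $N=\bigoplus_i(N\cap N_i)$ has codimension one in $\bigoplus_iN_i$. So all the $N_i$ but one lie in $N$, and for these $\tr(P_iP)=0$. The remaining one, say $N_0$, is the orthogonal sum of $N\cap N_0$ and a line in $\vec D$, so that $\tr(P_0P)=1$.
\end{proof}

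Part (i) explains the partitions noted in the closing remark of \cite{BvG26}. That paper also observes that the $n_{\beta,D}$ are in general not the Coxeter numbers which appear in \cite{AFS}. By part (ii), the rule of \cite{AFS} does hold for the multiplicities of the irreducible components of the zero divisor.

\begin{rmk}
For a finite irreducible Coxeter group, the analogues of (DZ1)--(DZ3) hold with $V$ the reflection representation, $y$ a system of basic invariants, and $\beta$ in place of $\se_\beta$ \cite{Dub93}. The proofs of Lemmas~\ref{lem:poles} and~\ref{lem:nondeg} and of Proposition~\ref{prop:dlog} need no other change. They show that the polynomial $\det\eta_D$ has no zeros on $D^\circ$, and that its order along a hyperplane $D'$ is the residue \eqref{eq:order} of \eqref{eq:dlog}. This proves the factorisation theorem of \cite{AFS}, with its Coxeter number multiplicities, without the classification.
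\end{rmk}

\subsection{Examples}

\subsubsection{$\RR=A_l$}
A linear stratum corresponds to a partition of $\{1,\dots,l+1\}$ into blocks $B_a$ of sizes $m_a$. If $\beta=\epsilon_i-\epsilon_j$ with $i\in B_a$, $j\in B_b$ and $a\ne b$, then $[\beta]=\{\epsilon_{i'}-\epsilon_{j'}:i'\in B_a,\ j'\in B_b\}$. Hence
\[
n_{\beta,D}=\sum_{i'\in B_a,\;j'\in B_b}(\delta_{ii'}+\delta_{jj'})=m_a+m_b,
\]
which is the exponent obtained from the superpotential in \cite[\S2.1]{BvG26}.

\subsubsection{$\RR=E_8$}
Let $D$ be the common kernel of the simple roots other than the trivalent one, $\alpha_3$. For $j=1,\dots,6$ there are $30,30,20,15,6,5$ roots restricting to $j\alpha_3|_D$. If roots have square length $2$, then $(\omega_3,\omega_3)=30$, so each such root has $\alpha(P\alpha^\vee)=j^2/30$. Lemma~\ref{lem:integer} gives
\[
\det\eta_D\equiv\se_{\alpha_3}\,\se_{2\alpha_3}^4\,\se_{3\alpha_3}^6\,\se_{4\alpha_3}^8\,\se_{5\alpha_3}^5\,\se_{6\alpha_3}^6\Big|_D,
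\]
in agreement with the calculation in \cite{BvG26}. Where $\re^{\alpha_3}$ is a primitive $j$-th root of unity, the order of vanishing is $30,18,12,8,5,6$ for $j=1,\dots,6$. These are the Coxeter numbers of $E_8$, $E_7$, $E_6$, $A_7$, $A_4$ and $A_5$.

\end{document}
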